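\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem*{FLemma}{Theorem (Fundamental Lemma)}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def\E{\mathbf{E}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\re{\mathrm{e}}
\def\rO{\mathrm{O}}
\def\one{\mathbf{1}}

\begin{document}

\title{An Elementary Proof of the Fundamental Lemma\\ for Weakly
Logarithmic Assemblies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{\textit{AMS subject classification.} Primary 60C05;
secondary 05A16.}

\begin{abstract}
Manstavi\v cius proved by contour integration that, in a weakly
logarithmic assembly of size $n$, the numbers of components of sizes
$1,\dots,r$ are close in total variation to independent Poisson
variables, the error being a power of $r/n$. We give a short
self-contained proof based on the size-bias identity for the Poisson
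law. It covers all $1\le r\le n$, has an explicit constant, and yields
the best possible exponent.
\end{abstract}

\section{Introduction}

Random decomposable structures are studied both by probabilistic
methods, as in the book of R.~Arratia, A.D.~Barbour and S.~Tavar\'e
\cite{ABT}, and through generating series. E.~Manstavi\v cius
\cite{M09} made a case for the second approach. He showed that the
small components of an assembly are nearly independent even when its
parameters are only bounded above and below and have no limit. This
Fundamental Lemma is the main result of \cite{M09}. Its proof compares
the Taylor coefficients of two power series, using Cauchy's formula, a
dissection of the unit circle, Parseval's equality, and a choice of
four auxiliary parameters; the note \cite{M12} is also analytic.
A.D.~Barbour and B.~Nietlispach \cite{BN} treated irregular structures
by couplings and Stein's method, but they assumed convergence of the
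parameters on average and expressly left the setting of \cite{M09}
aside. Our purpose is to prove the Fundamental Lemma from one
elementary identity, without complex analysis, couplings, or local
limit theorems.

We first fix the terminology. An \textit{assembly} $\sigma$ of size $n$
is a partition of an $n$-set into blocks, called \textit{components},
in which each block of size $j$ carries one of $m_j$ structures,
$0<m_j<\infty$. Let $\cA_n$ be the set of these assemblies, let
$k_j(\sigma)$ count the components of size $j$, and put
$\bar k(\sigma)=(k_1(\sigma),\dots,k_n(\sigma))$. For
$\bar s\in\Z_+^n$, write
\[
 \ell(\bar s)=s_1+2s_2+\dots+ns_n,\qquad \bar s_r=(s_1,\dots,s_r).
\]
The following notion comes from \cite{M09}.

\smallskip
\textbf{Definition.} \textit{A probability measure $\mu_n$ on $\cA_n$
makes $(\cA_n,\mu_n)$ weakly logarithmic, with bounds
$0<\theta'\le\theta''$, if
\begin{equation}\label{CR}
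 \mu_n\big(\bar k(\sigma)=\bar s\big)
 =P\big(\bar\xi=\bar s\,\big|\,\ell(\bar\xi)=n\big),
 \qquad \bar s\in\Z_+^n,
\end{equation}
where $\bar\xi=(\xi_1,\dots,\xi_n)$ has independent Poisson coordinates
whose means $\lambda_j$ satisfy}
\begin{equation}\label{Def}
 \theta'\le d_j:=j\lambda_j\le\theta'',\qquad 1\le j\le n.
\end{equation}

Any numbers $d_j$ obeying (\ref{Def}) can occur: take the permutations
of $n$ points with probabilities proportional to
$\prod_j d_j^{\,k_j(\sigma)}$.

For discrete random variables $X$ and $Y$, set
\[
 \rho_{TV}(X,Y)=\sum_x\big(P(X=x)-P(Y=x)\big)_+
 =\sup_B\big|P(X\in B)-P(Y\in B)\big|,
\]
where $x_+=\max\{x,0\}$. Throughout,
\[
 \theta=\min\{1,\theta'\},\qquad \Theta=\max\{1,\theta''\},
\]
and the constants in $\ll$, $\gg$ and $\rO(\cdot)$ depend only on
$\theta'$ and $\theta''$.

\begin{FLemma}
If $(\cA_n,\mu_n)$ is weakly logarithmic, then for all $1\le r\le n$
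\begin{equation}\label{TV}
 \rho_{TV}\big(\bar k_r(\sigma),\bar\xi_r\big)
 \le C\Big(\frac rn\Big)^{\theta},\qquad
 C=\frac{16\,\Theta^2\re^{2\Theta^2}}{\theta'}.
\end{equation}
\end{FLemma}

The statement in \cite{M09} is the bound $\ll(r/n)^{c_1}$ for
$1\le r\le c_2n$, with some positive $c_1$ and $c_2$ depending only on
$\theta'$. Thus (\ref{TV}) contains it, with $c_1=\theta$ and $c_2=1$.
The exponent obtained in \cite{M09} is always below $1/2$, and is about
$0.07$ when $\theta'=1$. We know of no earlier proof of (\ref{TV})
with the exponent $\theta$ under (\ref{Def}) alone. Particular
assemblies, such as uniform permutations, admit better bounds, but for
the class as a whole this exponent is optimal.

\begin{thm}\label{T-1}
Let $0<\theta'<\theta''$, and take $d_j=\theta'$ for $j<n$ and
$d_n=\theta''$. Then, for all sufficiently large $n$,
\[
 \rho_{TV}\big(k_1(\sigma),\xi_1\big)\gg n^{-\theta}.
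\]
\end{thm}

Several ingredients of the argument are known. The size-bias identity
(\ref{SB}) below is classical, and its use in estimating point
probabilities is a central device of \cite{ABT}. Lemma~\ref{l-1} is a
form of \cite[Lemma 3.1]{M02}, which V.~Zacharovas \cite{Z} reproved by
a first moment argument close to ours. The distance between
$U=\sum_{r<j\le n}j\xi_j$ and its translate $U+1$ is a key quantity in
\cite{BN}. The idea of splitting off Poisson variables of means
$\theta/j$ appears in the paper of A.D.~Barbour and A.~P\'osfai
\cite{BP} and, in terms of generating series, in \cite[Chapter 1]{Z}.
The latter work proves a H\"older estimate, with the same exponent
$\theta$, for the coefficients of $\exp\{\sum_{j\ge1}d_jz^j/j\}$; this
corresponds to $r=0$.

The result closest to our Lemma~\ref{l-2} is \cite[Theorem 3.1]{BP}.
By a coupling it gives $\rho_{TV}(U+1,U)\ll(r/n)^\theta$, with an extra
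logarithmic term if $\theta=1$. Iterating this bound for a shift by $h$
costs a factor $h$, whereas we need shifts of order $r$. In
Lemma~\ref{l-2} the factor is only $1+2h/r$, and there is no logarithm.
Its proof uses a discrete analog of Buchstab's differential-difference
equation.

What we add is this lemma and the direct application of (\ref{SB}) to a
centered function of the small components. None of the results just
quoted is used in the proofs. The further theorems of \cite{M09}, on
conditional probabilities and strong convergence, are not reproved
here.

\section{Proof of the Fundamental Lemma}

Put $T=\ell(\bar\xi)$, and let $\bar e_j$ be the $j$th unit vector. The
Poisson probabilities satisfy
$sP(\xi_j=s)=\lambda_jP(\xi_j=s-1)$. Hence
$\E\,\xi_jF(\bar\xi)=\lambda_j\E F(\bar\xi+\bar e_j)$ for every bounded
function $F$ on $\Z_+^n$. Multiplying by $j$ and summing, we get
\begin{equation}\label{SB}
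 \E\,TF(\bar\xi)=\sum_{j\le n}d_j\,\E F(\bar\xi+\bar e_j).
\end{equation}
The choice $F(\bar s)=\one\{\ell(\bar s)=m\}$ gives
\begin{equation}\label{rec}
 mP(T=m)=\sum_{j\le n}d_jP(T=m-j),\qquad m\in\Z.
\end{equation}
Both identities hold for arbitrary means $\lambda_j\ge0$.

\begin{lem}\label{l-1}
We have $P(T=m)\le\Theta/m$ for $m\ge1$, and
$nP(T=n)\ge\frac12\theta'\re^{-2\Theta^2}$.
\end{lem}

\begin{proof}
By (\ref{rec}) and (\ref{Def}), $mP(T=m)\le\Theta$ and
$nP(T=n)\ge\theta'P(T<n)$. Let $b=\lfloor n/(2\Theta)\rfloor$. The sum
$\sum_{j\le b}j\xi_j$ has mean at most $n/2$, so by Markov's inequality
it is less than $n$ with probability at least $1/2$. Independently of
this, all $\xi_j$ with $b<j\le n$ vanish with probability
\[
 \exp\Big\{-\sum_{b<j\le n}\lambda_j\Big\}
 \ge\exp\Big\{-\frac{n\Theta}{b+1}\Big\}\ge\re^{-2\Theta^2}.
\]
When both events occur, $T<n$.
\end{proof}

\begin{lem}\label{l-2}
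Let $1\le r<n$ and $U=\sum_{r<j\le n}j\xi_j$. Then
\[
 \rho_{TV}(U+h,U)\le\Big(1+\frac{2h}r\Big)\Big(\frac{2r}n\Big)^\theta,
 \qquad h\in\Z_+.
\]
\end{lem}

\begin{proof}
Each $\xi_j$ is distributed as the sum of two independent Poisson
variables with means $\theta/j$ and $\lambda_j-\theta/j$. Adding an
independent summand to both $U+h$ and $U$ cannot increase the distance
between them. We may therefore assume that $\lambda_j=\theta/j$ for
$r<j\le n$.

Write $q_k=P(U=k)$ for $k\in\Z$. Then $q_k=0$ for $1\le k\le r$, and
\[
 q_0=\exp\Big\{-\theta\sum_{r<j\le n}\frac1j\Big\}
 \le\Big(\frac{r+1}{n+1}\Big)^\theta\le\Big(\frac{2r}n\Big)^\theta.
\]
Remove the atom at zero by setting $p_0=0$ and $p_k=q_k$ for $k\ne0$.
The total rise of the summable sequence $p_k$ equals its total fall:
\[
 V:=\sum_{k\in\Z}(p_{k+1}-p_k)_+=\sum_{k\in\Z}(p_k-p_{k+1})_+\le1.
\]
Breaking a step of length $h$ into unit steps, we obtain
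\begin{equation}\label{tel}
 \sum_{k\in\Z}(p_{k-h}-p_k)_+\le hV.
\end{equation}
Thus $\rho_{TV}(U+h,U)=\sum_k(q_{k-h}-q_k)_+\le q_0+hV$, and it
suffices to show that $V\le2q_0/r$.

Identity (\ref{rec}) for $U$ reads
$kq_k=\theta\sum_{r<j\le n}q_{k-j}$. Subtracting it from the same
identity at $k+1$ and using $\theta\le1$, we find
\[
 (k+1)q_{k+1}-kq_k=\theta(q_{k-r}-q_{k-n})\le q_{k-r}.
\]
For $k\ge r$, this can be written as
\begin{equation}\label{diff}
 (k+1)(p_{k+1}-p_k)\le q_{k-r}-p_k.
\end{equation}
Now consider the rises $(p_{k+1}-p_k)_+$. There are none for $k<r$,
since then $p_{k+1}=0$. By (\ref{diff}), the rise at $k=r$ is at most
$q_0/r$, and there are none for $r<k\le2r$, where $q_{k-r}=0$. For
$k>2r$, inequality (\ref{diff}) bounds the rise by
$(p_{k-r}-p_k)_+/(2r)$. Summing over $k$ and applying (\ref{tel}) with
$h=r$, we arrive at
\[
 V\le\frac{q_0}r+\frac V2 ,
\]
which is the required bound.
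\end{proof}

\begin{proof}[Proof of the Fundamental Lemma]
Since $C\ge2$, we may assume that $r\le n/2$. Write $T=S+U$, where
$S=\sum_{j\le r}j\xi_j$. Then $\E S\le\Theta r$, and $U$ is independent
of $\bar\xi_r$. Fix $B\subset\Z_+^r$ and put
\[
 f(\bar s)=\one\{\bar s_r\in B\}-P(\bar\xi_r\in B),\qquad
 \bar s\in\Z_+^n.
\]
The function $f$ depends only on the first $r$ coordinates, $|f|\le1$,
and $\E f(\bar\xi)=0$. By (\ref{CR}),
\[
 \Delta:=\mu_n\big(\bar k_r(\sigma)\in B\big)-P(\bar\xi_r\in B)
 =\frac{\E f(\bar\xi)\one\{T=n\}}{P(T=n)}.
\]
Apply (\ref{SB}) to $F(\bar s)=f(\bar s)\one\{\ell(\bar s)=n\}$. As
$f(\bar\xi+\bar e_j)=f(\bar\xi)$ for $j>r$, this gives
\begin{equation}\label{main}
 nP(T=n)\,\Delta
 =\sum_{j\le r}d_j\,\E f(\bar\xi+\bar e_j)\one\{T=n-j\}
 +\E f(\bar\xi)g(T),
\end{equation}
where $g(m)=d_{n-m}$ for $0\le m<n-r$ and $g(m)=0$ otherwise.

By Lemma~\ref{l-1}, the sum over $j\le r$ is at most
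$r\Theta^2/(n-r)\le2\Theta^2(r/n)^\theta$ in absolute value.

For the last term, independence gives $\E f(\bar\xi)g(U)=0$. Also, as
$0\le g\le\Theta$, we have
$|\E g(U+h)-\E g(U)|\le\Theta\,\rho_{TV}(U+h,U)$ for every fixed $h$.
Conditioning on $\bar\xi_r$ and using Lemma~\ref{l-2} with $h=S$, we
obtain
\begin{align*}
 \big|\E f(\bar\xi)g(T)\big|
 &=\big|\E f(\bar\xi)\big(g(U+S)-g(U)\big)\big|\\
 &\le\Theta\Big(1+\frac{2\,\E S}r\Big)\Big(\frac{2r}n\Big)^\theta
 \le6\Theta^2\Big(\frac rn\Big)^\theta.
\end{align*}
Hence $nP(T=n)\,|\Delta|\le8\Theta^2(r/n)^\theta$ for every $B$. The
lower bound in Lemma~\ref{l-1} now yields (\ref{TV}).
\end{proof}

\section{Proof of Theorem \ref{T-1}}

Let $n\ge3$, $U=\sum_{2\le j\le n}j\xi_j$, $u_m=P(U=m)$, and
$\rho=\rho_{TV}(k_1(\sigma),\xi_1)$. Apply (\ref{rec}) to $U$ at $m=n$
and at $m=n-1$, and subtract. This gives
\begin{equation}\label{ex}
 nu_n-(n-1)u_{n-1}-\theta'u_{n-2}=(\theta''-\theta')u_0.
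\end{equation}
By (\ref{CR}),
\[
 \frac{u_{n-s}}{P(T=n)}=\frac{\mu_n(k_1(\sigma)=s)}{P(\xi_1=s)}
 =1+\rO(\rho),\qquad s=0,1,2.
\]
Dividing (\ref{ex}) by $P(T=n)$, we therefore get
\begin{equation}\label{low}
 \theta'-1+(\theta''-\theta')\frac{u_0}{P(T=n)}=\rO(n\rho).
\end{equation}
Here $u_0=\exp\{-\sum_{2\le j\le n}\lambda_j\}\ge
\re^{-\theta''}n^{-\theta'}$, and $P(T=n)\le\Theta/n$ by
Lemma~\ref{l-1}. So the last term on the left of (\ref{low}) is
positive and $\gg n^{1-\theta'}$. If $\theta'\le1$ and $n$ is large,
the whole left-hand side is $\gg n^{1-\theta'}$. If $\theta'>1$, it is
at least $\theta'-1$. In both cases $n\rho\gg n^{1-\theta}$. \qed

\begin{thebibliography}{9}

\bibitem{ABT} R.~Arratia, A.D.~Barbour and S.~Tavar\'e, Logarithmic
Combinatorial Structures: a Probabilistic Approach, EMS Monographs in
Mathematics, EMS, Z\"urich, 2003.

\bibitem{BN} A.D.~Barbour and B.~Nietlispach, Approximation by the
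Dickman distribution and quasi-logarithmic combinatorial structures,
Electron. J. Probab. 16 (2011), paper no.~29; arXiv:1007.5269.

\bibitem{BP} A.D.~Barbour and A.~P\'osfai, Couplings for irregular
combinatorial assemblies, arXiv:1011.0309, 2010.

\bibitem{M02} E.~Manstavi\v cius, Mappings on decomposable
combinatorial structures: analytic approach, Combin. Probab. Comput.
11 (2002) 61--78.

\bibitem{M09} E.~Manstavi\v cius, Strong convergence on weakly
logarithmic combinatorial assemblies, arXiv:0903.1051, 2009.

\bibitem{M12} E.~Manstavi\v cius, On total variation approximations
for random assemblies, in: AofA'12, DMTCS Proc. AQ, 2012, pp.~97--108.

\bibitem{Z} V.~Zacharovas, Distribution of Random Variables on the
Symmetric Group, doctoral dissertation, Vilnius University, 2004;
arXiv:0901.1733.

\end{thebibliography}
\end{document}
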